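\documentclass{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sph}{\mathbb S}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pos}{Pos}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title[General linear groups of ring spectra]{Recovering a ring spectrum from a general linear group of finite rank}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
An isomorphism between general linear groups of rank at least four forces the underlying matrix rings to be isomorphic, up to reversing the multiplication in a direct factor. We investigate how much of this theorem survives for ring spectra. For connective algebras over the rationals and $n\geq 3$, we show that the homotopy type of $BGL_n(R)$ always determines the $k$th Postnikov section of $M_n(R)$, in the same sense, if and only if $n\geq k+3$. For arbitrary connective ring spectra, we show that $n\geq 3k+9$ suffices.
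\end{abstract}

\maketitle

\section{Introduction and Overview}

The isomorphism problem for linear groups asks whether a ring $A$ can be recovered from the abstract group $GL_n(A)$. After work on fields and division rings by Dieudonn\'e \cite{dieu} and many others, it was solved by Golubchik and Mikhalev \cite{gm} and by Zelmanov \cite{zel} for $n\geq3$ and rings containing $\frac12$, and by Golubchik \cite{gol} for $n\geq 4$ and all rings. The group determines the matrix ring $M_n(A)$, except that a direct factor may be replaced by its opposite (see Theorem \ref{classical}).

A ring spectrum $R$ also has general linear groups \cite{wald}. Their classifying spaces $BGL_n(R)$ are the components of the moduli space of free $R$-modules, from which algebraic $K$-theory is built. They include the space $B\Aut(Z^{\vee n})$ of any spectrum $Z$, for which $R$ is the connective cover of the endomorphism ring of $Z$. The isomorphism problem therefore makes sense for ring spectra: does the homotopy type of the one space $BGL_n(R)$ determine $M_n(R)$?

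The classical theorem, applied to the fundamental group, recovers the ring $M_n(\pi_0R)$. It says nothing about the $k$-invariants of $R$ or the higher coherences of its multiplication. We know of no earlier result that recovers these from a group of finite rank, nor have we seen the question posed in print in this generality.

We show that the answer is negative for every $n$, but that it becomes positive after passing to a Postnikov section which grows linearly with $n$. For rational ring spectra, or equivalently connective differential graded $\Q$-algebras, our answer is exact. When $n\geq3$, the space $BGL_n(R)$ determines $\tau_{\leq n-3}M_n(R)$, and it need not determine $\tau_{\leq n-2}M_n(R)$. Thus the classical bound $n\geq 3$ is the case $k=0$ of the sharp bound $n\geq k+3$. For arbitrary connective ring spectra we prove that $\tau_{\leq k}M_n(R)$ is determined when $n\geq 3k+9$. The rational examples show that linear growth is needed, but we do not find the best constant in this case. Neither result requires a finiteness or stable range hypothesis.

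The method is to find a space $X$ over $BGL_n(R)$ for which the ring map $\Sph[\Omega X]\to M_n(R)$ is a homological epimorphism in a range of degrees. A map from $X$ to another general linear group then extends to a map of rings. Our spaces are variants of Volodin's space, which was studied by Suslin \cite{suslin} and extended to $A_\infty$ rings by Fiedorowicz, Ogle, and Vogt \cite{fov}. The rational calculation is related to Goodwillie's \cite{good}. The limiting case $n=\infty$ of the integral calculation is a version of the theorem of Dundas and McCarthy on stable $K$-theory \cite{dm}, and our proof of it adapts a cancellation argument of Scorichenko \cite{scor}. What we add to these calculations is control in finite rank. The counterexamples come from the Cayley--Hamilton identity.

Section 2 collects the results that we quote. In Section 3 we reduce the positive results to the construction of $X$, which is carried out in Section 4. Section 5 contains the counterexamples and the resulting characterization.

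\section{Background on Ring Spectra and Linear Groups}

All ring spectra are associative and connective. Colimits, fibers, and tensor products of spaces and spectra are taken in the homotopy sense, and an unadorned tensor product of spectra is over the sphere spectrum $\Sph$. A spectrum is \emph{$c$-connective} if its homotopy groups vanish in degrees less than $c$. A ring spectrum is \emph{rational} if $\pi_0$ is a $\Q$-algebra.

Given $R$, we write $A=\pi_0R$. The matrix ring $M_n(R)$ is the endomorphism ring of the right module $V=R^n$, and $GL_n(R)=GL_1(M_n(R))$ is its space of units. Hence
\[ \pi_1BGL_n(R)=GL_n(A),\qquad \pi_{i+1}BGL_n(R)=M_n(\pi_iR)\quad (i\geq1), \]
with $\pi_1$ acting by conjugation, and $\tau_{\leq k+1}BGL_n(R)\simeq BGL_n(\tau_{\leq k}R)$. For a pointed connected space $X$, pointed maps $X\to BGL_1(\Lambda)$ correspond to ring maps $\Sph[\Omega X]\to\Lambda$, and modules over $\Sph[\Omega X]$ are local systems of spectra on $X$ \cite{abghr}. We write $E_{ab}$ for the matrix units and $E_n(A)$ for the group generated by the elementary matrices $1+rE_{ab}$, $a\neq b$. For $n\geq2$, this group generates $M_n(A)$ as a ring.

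Inversion gives an equivalence $BGL_1(\Lambda)\simeq BGL_1(\Lambda^{\op})$, so the following ambiguity cannot be avoided.

\begin{definition}
Ring spectra $\Lambda$ and $\Lambda'$ are \emph{equivalent up to reversal} if there are equivalences $\Lambda\simeq\Lambda_1\times\Lambda_2$ and $\Lambda'\simeq\Lambda_1\times\Lambda_2^{\op}$. Either factor may be zero.
\end{definition}

\begin{theorem} \cite{gm}, \cite{zel}, \cite{gol}; see also \cite{abm}. \label{classical}
Let $\gamma\colon GL_n(A)\to GL_m(A')$ be an isomorphism, where $A$ and $A'$ are rings. Suppose that $n,m\geq4$, or that $n,m\geq3$ and both rings contain $\frac12$. Then there are central idempotents $e\in M_n(A)$ and $f\in M_m(A')$, a ring isomorphism $\theta_1\colon eM_n(A)\to fM_m(A')$, and a ring anti-isomorphism $\theta_2\colon(1-e)M_n(A)\to(1-f)M_m(A')$ such that
\[ \gamma(g)=\theta_1(eg)+\theta_2((1-e)g^{-1})\qquad\text{for all } g\in E_n(A). \]
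\end{theorem}

The next two results are needed only for ring spectra which are not rational. A map is \emph{acyclic} if its fibers have the homology of a point.

\begin{theorem} \cite{ms}, \cite{rw} \label{gc}
Let $\X$ be an $E_\infty$-monoid with group completion $K$. Then $H_*(K)=H_*(\X)[\pi_0\X^{-1}]$. If $\pi_0\X=\mathbb N$, then the map from the telescope of $\X_0\to\X_1\to\cdots$ to the base component of $K$ is acyclic.
\end{theorem}

\begin{theorem} \cite[Theorem A]{rww} \label{sym}
Let $N$ be an abelian group with an involution, on which the symmetric groups act through the sign homomorphism. Then $H_j(\Sigma_{m+1},\Sigma_m;N)=0$ for $3j<m$.
\end{theorem}

\section{Obtaining Ring Maps from Maps of Classifying Spaces}

We begin with the statement of the positive results.

\begin{theorem}\label{main}
Let $R$ and $S$ be ring spectra with $BGL_n(R)\simeq BGL_m(S)$, and let $k\geq0$. Suppose that either
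\begin{enumerate}[\upshape(i)]
\item $R$ and $S$ are rational, $m\geq3$, and $n\geq k+3$, or
\item $m\geq4$ and $n\geq3k+9$.
\end{enumerate}
Then $\tau_{\leq k}M_n(R)$ and $\tau_{\leq k}M_m(S)$ are equivalent up to reversal.
\end{theorem}

Write $\Lambda=M_n(R)$. Let $\rho\colon X\to BGL_n(R)$ be a pointed map from a connected space. We consider two kinds of additional data.

In the first kind, we set $Y=X$, and for a local system $N$ on $X$ we define the left $\Lambda$-module
\[ L(N)=\Lambda\otimes_{\Sph[\Omega Y]}N=\colim_Y\,(\Lambda\otimes N). \]
In the second kind, $R$ is rational and we are given a map $X\to S^1$ with connected fiber $Y$. The same colimit then carries a monodromy automorphism $\mu$, and we let $L(N)$ be its localization at the prime ideal $(\mu-1)$ of $\Q[\mu^{\pm1}]$.

In both cases $L$ preserves colimits and connectivity, and there is a natural map $\eta\colon N\to L(N)$ of $\Sph[\Omega Y]$-modules. If $N$ is restricted from a $\Lambda$-module, then $L(N)\simeq L(\Lambda)\otimes_\Lambda N$, and multiplication gives a retraction $\varepsilon\colon L(N)\to N$ of $\eta$.

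Let $V^\vee$ be the dual of $V$, and let $W$ be the $R$-bimodule $\colim_Y(V^\vee\otimes V)$, localized at $(\mu-1)$ in the second case. Since $\Lambda\simeq V\otimes_RV^\vee$, the map $\varepsilon\colon L(\Lambda)\to\Lambda$ is obtained from the evaluation map $W\to R$ by applying $V\otimes_R-\otimes_RV^\vee$.

\begin{definition}\label{test}
Data of either kind form a \emph{$k$-test space} for $M_n(R)$ if
\begin{enumerate}
\item the images of $\pi_1X$ and $\pi_1Y$ in $GL_n(A)$ are both $E_n(A)$,
\item for $i\geq1$, the image of $\pi_{i+1}Y$ in $M_n(\pi_iR)$ contains all matrices with zero diagonal, and
\item the fiber of $W\to R$ is $(k+2)$-connective.
\end{enumerate}
\end{definition}

The following result is proved in the next section.

\begin{prop}\label{exists}
A $k$-test space for $M_n(R)$ exists if $R$ is rational and $n\geq k+3$, or if $R$ is arbitrary and $n\geq3k+9$.
\end{prop}

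The purpose of a test space is to produce ring maps.

\begin{prop}\label{extend}
Let $X$ be a $k$-test space for $\Lambda=M_n(R)$, and let $\Lambda'$ be a $k$-truncated ring spectrum. Suppose that $\psi\colon X\to BGL_1(\Lambda')$ is a pointed map and that $\pi_1\psi=\theta\circ\pi_1\rho$ for a ring homomorphism $\theta\colon\pi_0\Lambda\to\pi_0\Lambda'$. Then there is a ring map $\varphi\colon\Lambda\to\Lambda'$ with $\pi_0\varphi=\theta$ such that $BGL_1(\varphi)\circ\rho$ and $\psi$ are pointed homotopic on $Y$.
\end{prop}

\begin{proof}
If $N$ is a connective $\Lambda$-module, then the cofiber of $\eta\colon N\to L(N)$ is the fiber of $\varepsilon$, which is $(k+2)$-connective by condition (3).

Use $\psi$ to regard $\Lambda'$ as a local system of right $\Lambda'$-modules on $X$. Its homotopy groups, as local systems, are restricted from $\Lambda$-modules by means of $\theta$. By induction over its finite Postnikov tower, the cofiber of $\eta\colon\Lambda'\to L(\Lambda')$ is $(k+2)$-connective. Therefore
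\[ \Lambda'\longrightarrow\tau_{\leq k}L(\Lambda') \]
is an equivalence of $(\Sph[\Omega Y],\Lambda')$-bimodules.

The target is a $(\Lambda,\Lambda')$-bimodule, and we have just shown that it is free of rank one over $\Lambda'$. The left action is thus a ring map $\varphi\colon\Lambda\to\Lambda'$ whose restriction to $\Sph[\Omega Y]$ is the map given by $\psi$. In particular $\pi_0\varphi$ agrees with $\theta$ on $E_n(A)$, and hence everywhere.
\end{proof}

A central idempotent of $\pi_0\Lambda'$ need not be central in $\pi_*\Lambda'$, so we need one more fact before we can apply Theorem \ref{classical}.

\begin{prop}\label{split}
Let $\Lambda'=M_m(S)$, and let $\Psi\colon BGL_1(\Lambda)\to BGL_1(\Lambda')$ be a pointed equivalence, where $n\geq 3$. Suppose that $\pi_1\Psi$ has the form given in Theorem \ref{classical}. Then $f$ is central in $\pi_*\Lambda'$.
\end{prop}

\begin{proof}
Set $e_1=e$ and $e_2=1-e$. For $j=1,2$, let $g_j=1+e_jE_{12}$ and $h_j=1+e_jE_{23}$, and define elements of the group ring of $E_n(A)$ by
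\[ u_j=(g_j-1)(h_j-1),\qquad v_j=(h_j-1)(g_j-1). \]
Fix $i\geq1$, and let $N=\pi_i\Lambda$ and $N'=\pi_i\Lambda'$, with the conjugation actions. The map $\Psi$ gives an equivariant isomorphism $N\cong N'$.

On $e_1Ne_1$ the operators $u_2$ and $v_2$ vanish, and on $e_2Ne_2$ the operators $u_1$ and $v_1$ vanish. Since $E_{23}E_{12}=0$, the operators $v_1$ and $u_2$ vanish on $e_1Ne_2$, and $u_1$ and $v_2$ vanish on $e_2Ne_1$. Hence $u_1u_2$ and $v_1v_2$ annihilate $N$, and so also $N'$.

On the other hand, set $p=\theta_1(e_1E_{13})$ and $q=\theta_2(e_2E_{13})$. The formula for $\pi_1\Psi$ gives
\[ u_1u_2z=pzq\quad\text{for } z\in fN'(1-f),\qquad v_1v_2z=qzp\quad\text{for } z\in(1-f)N'f. \]
The elements $p$ and $q$ generate $f\pi_0\Lambda'$ and $(1-f)\pi_0\Lambda'$ as two-sided ideals. It follows that $fN'(1-f)$ and $(1-f)N'f$ are zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
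We may replace $R$ and $S$ by their $k$-truncations and assume that the given equivalence $\Psi$ is pointed. Apply Theorem \ref{classical} to $\pi_1\Psi$. By Proposition \ref{split} there are no maps, in any degree, between the two summands into which $f$ divides the free module $S^m$. Its endomorphism ring $M_m(S)$ is therefore a product $\Lambda_1\times\Lambda_2$.

Let $\Lambda'=\Lambda_1\times\Lambda_2^{\op}$. Composing with inversion in the second factor, we regard $\Psi$ as an equivalence $BGL_1(\Lambda)\to BGL_1(\Lambda')$. On $E_n(A)$ it now agrees with a ring isomorphism $\theta\colon\pi_0\Lambda\to\pi_0\Lambda'$. Choose a $k$-test space by Proposition \ref{exists}, and apply Proposition \ref{extend} to $\psi=\Psi\rho$. We obtain a ring map $\varphi\colon\Lambda\to\Lambda'$ which induces $\theta$ on $\pi_0$.

Let $i\geq1$. The map $\pi_i\varphi$ is a homomorphism of $M_n(A)$-bimodules. By condition (2), it agrees with the isomorphism $\pi_{i+1}\Psi$ on matrices with zero diagonal. Every nonzero sub-bimodule of $M_n(\pi_iR)$ contains such a matrix different from zero, so $\pi_i\varphi$ is injective.

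Let $C$ be its cokernel. If $z\in M_n(\pi_iR)$ is diagonal and $g$ is elementary, then $gzg^{-1}-z$ has zero diagonal. As $\pi_{i+1}\Psi$ is surjective and equivariant, $E_n(A)$ acts trivially on $C$ by conjugation. Left multiplication by $E_{12}$ on $C$ thus equals right multiplication by $E_{12}$, and so it commutes with left multiplication by $E_{23}$. Hence $E_{13}C=0$, which forces $C=0$. We conclude that $\varphi$ is an equivalence.
\end{proof}

\section{The Construction of Test Spaces}

We now prove Proposition \ref{exists}. For a finite set $I$, let $\Pos(I)$ be the set of partial orders on $I$, ordered by inclusion. Its least element is the discrete order. We write $[n]=\{1,\dots,n\}$.

\subsection{Case 1: $R$ is rational}

We model $R$ by a simplicial $\Q$-algebra. For $P\in\Pos([n])$, let $J_P\subset M_n(R)$ consist of the matrices supported on the pairs $(a,b)$ with $a<b$ in $P$. Let $D=\Q^n$ be the algebra of diagonal rational matrices, and set
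\[ U_P=1+J_P,\qquad T_P=D\oplus J_P. \]
Choose distinct primes $p_1,\dots,p_{n-1}$, and let $t\in D$ have entries $p_1,\dots,p_{n-1}$ and $(p_1\cdots p_{n-1})^{-1}$. Define
\[ Y=\colim_P BU_P,\qquad X=\colim_PB(U_P\rtimes\langle t\rangle). \]
Then $Y$ is connected and is the fiber of $X\to B\langle t\rangle=S^1$. Conditions (1) and (2) of Definition \ref{test} hold because $t\in SL_n(\Q)=E_n(\Q)$. It remains to prove that the fiber of $W\to R$ is $(n-1)$-connective. All the chain complexes below are formed in each simplicial degree of $R$, so we may assume that $R$ is discrete. Tensor products in this case are over $\Q$ unless otherwise indicated.

Let $N$ be a right and $N'$ a left $T_P$-module. The substitution $u\mapsto u-1$ defines a map of normalized bar complexes
\begin{equation}\label{bar}
C_*(U_P;N\otimes N')\longrightarrow N\otimes_DJ_P^{\otimes_D*}\otimes_DN'.
\end{equation}
The target computes $\mathrm{Tor}^{T_P}(N,N')$. The map is equivariant for $D^\times$, which acts trivially on the target.

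\begin{prop}\label{weights}
The map \eqref{bar} becomes a quasi-isomorphism after localizing at $(t-1)$.
\end{prop}

\begin{proof}
Write $e_a=E_{aa}$, and let $\Q_a$ be the one-dimensional module on which $e_a$ acts as the identity. The module $N$ has a finite resolution by direct sums of the modules $e_aT_P$, and $N'$ has a finite filtration whose layers are direct sums of the modules $\Q_b$. We may thus take $N=e_aT_P$ and $N'=\Q_b$. The homology of the target is then zero if $a\neq b$, and is spanned by $e_a\otimes1$ if $a=b$.

Let $\epsilon_1,\dots,\epsilon_n$ be the coordinate characters of $D^\times$. The subspace $Ne_c$ has weight $-\epsilon_c$, the module $\Q_b$ has weight $\epsilon_b$, and the $(c,d)$ entry of $J_P$ has weight $\epsilon_c-\epsilon_d$.

If $v$ is minimal in $P$, then $Z_v=1+e_vJ_P$ is an abelian normal subgroup of $U_P$ with quotient $U_{P\setminus v}$. In every weight of $H_q(Z_v;\Q)=\bigwedge^q(e_vJ_P)$, the coefficient of $\epsilon_v$ is $q$. Repeated use of the Hochschild--Serre spectral sequence shows that each homology group of the source has a finite filtration by sums of characters whose coefficients add up to zero. Such a character is trivial on $t$ only if it is zero. Localization therefore selects the part of weight zero. The same spectral sequence shows that the part of weight zero in $H_*(U_P;\Q)$ is $H_0$.

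We compute by induction on the size of $P$. Choose $v$ minimal, and retain only the weights in which $\epsilon_v$ has coefficient zero.

Suppose that $v\neq a$. Then $Z_v$ acts trivially on $N\otimes N'$. If $v=b$, the coefficient of $\epsilon_v$ is always positive, and nothing remains. Otherwise only $H_0(Z_v;N\otimes N')$ remains, and we are reduced to $P\setminus v$.

Suppose that $v=a$. We use the extension $0\to e_aJ_P\to N\to\Q_a\to0$, in which $Z_a$ acts trivially on both ends. If $b\neq a$, the remaining terms are $H_1(Z_a;\Q_a)\otimes\Q_b$ and $H_0(Z_a;e_aJ_P)\otimes\Q_b$. The connecting map between them is, up to sign, the identity of $e_aJ_P\otimes\Q_b$, so they cancel. If $b=a$, the only remaining term is $H_0(Z_a;\Q_a)\otimes\Q_a$. We obtain the part of weight zero in $H_*(U_{P\setminus a};\Q)$, which is spanned by $e_a\otimes1$, as required.
\end{proof}

Take $N=V^\vee$ and $N'=V$. In degree $\ell$, the target of \eqref{bar} is a sum of copies of $R^{\otimes(\ell+2)}$ indexed by the chains $a_0<\dots<a_\ell$ in $P$. The orders containing a given chain have a least element. The colimit over $P$ therefore has one copy of $R^{\otimes(\ell+2)}$ for each sequence of $\ell+1$ distinct indices.

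It follows that the cofiber of $W\to R$ is the complex $C([n])$ defined as follows. For a finite set $I$, the group $C(I)_j$ is the sum of copies of $R^{\otimes(j+1)}$ whose elements we write as words
\[ r_0\,x_{a_1}\,r_1\cdots x_{a_j}\,r_j,\qquad a_1,\dots,a_j\in I\text{ distinct}. \]
The differential is the alternating sum of the maps which delete one letter $x_a$ and multiply its two neighbors. When $R=\Q$, this is Farmer's complex of injective words \cite{farmer}, and the usual induction for that complex extends to our setting.

\begin{prop}
The homology of $C(I)$ is concentrated in degree $|I|$.
\end{prop}

\begin{proof}
The claim is clear if $I$ is empty. Otherwise fix $v\in I$, and let $F_p$ be spanned by the words in which $x_v$ is absent or is preceded by at most $p$ letters. For $p\geq1$, the quotient $F_p/F_{p-1}$ is a direct sum of complexes $C(I')$ with $|I'|=|I|-p-1$, shifted up by $p+1$. The subcomplex $F_0$ is the mapping cone of the multiplication $R\otimes C(I\setminus v)\to C(I\setminus v)$, which has a section. By induction, all these complexes have homology only in degree $|I|$.
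\end{proof}

Thus the cofiber of $W\to R$ is $n$-connective and its fiber is $(n-1)$-connective. So $X$ is a $k$-test space when $n\geq k+3$.

\subsection{Case 2: $R$ is any ring spectrum}

The element $t$ is no longer available, and we use permutations and group completion in its place.

For a finite poset $P$, let $R[P]$ be the additive $\infty$-category freely generated by $P$ over $R$. Its objects are the finite sums of the functors $F_a\colon P\to\Mod_R$, where $F_a(b)$ is $R$ if $a\leq b$ and is zero otherwise. The endomorphisms of $\bigoplus_aF_a$ are the matrices supported on the pairs $a\leq b$. Let $BU_P$ be the fiber of the map
\[ B\Aut\Big(\bigoplus_aF_a\Big)\longrightarrow\prod_aBGL_1(R) \]
which takes diagonal entries. The homotopy groups of $U_P$ consist of the unipotent triangular matrices over $A$ and the strictly triangular matrices over $\pi_iR$. The colimit functor $R[P]\to\Mod_R$ assigns a free module $V_\xi$ to each point $\xi$ of $BU_P$.

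The diagonal and colimit functors are linearizations of functors between categories enriched in pointed sets. They are therefore natural for order-preserving bijections and compatible with disjoint unions. Taking the colimit of $BU_P$ over all finite posets and such bijections, we obtain an $E_\infty$-monoid
\[ \X=\coprod_n\X_n,\qquad \X_n=\Big(\colim_{P\in\Pos([n])}BU_P\Big)_{h\Sigma_n}, \]
together with an $E_\infty$-map $\xi\mapsto V_\xi$ to the space of $R$-modules under direct sum. We write $p\in\X_p$ for the point given by the discrete order. Let $K$ be the group completion of $\X$, and define
\[ X_n=\text{the fiber of }\X_n\to K\text{ over }n,\qquad W_n=\colim_{X_n}\,(V^\vee\otimes V). \]
We show that $X=Y=X_n$ is a test space.

Let $n\geq3$. The group $\pi_1\X_n$ is generated by $\Sigma_n$ and the elements $1+rE_{ab}$. Each of the latter is a commutator in $\pi_0U_P$, where $P$ is the chain $a<c<b$. Hence $\pi_1K=\Z/2$, detected by the sign of the underlying permutation. It follows that $X_n$ is connected. Even permutation matrices lie in $E_n(\Z)$, so condition (1) holds. For $r\in\pi_iR$, the class $rE_{ab}\in\pi_{i+1}BU_P$ is $g\cdot z-z$, with $g=1+E_{ac}$ and $z=rE_{cb}$. It vanishes in the $H$-space $K$ and so lifts to $X_n$. This gives condition (2).

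Adding an isolated point to each poset gives maps $X_n\to X_{n+1}$, and maps $W_n\to W_{n+1}$ over $R$. We first identify the limit.

\begin{prop}\label{stable}
The map $\colim_nW_n\to R$ is an equivalence.
\end{prop}

\begin{proof}
For $R$-modules $x$ and $y$, let $\Y(x,y)$ be the space of triples $(\xi,a,b)$ with $\xi\in\X$, $a\colon x\to V_\xi$, and $b\colon V_\xi\to y$. It is an $E_\infty$-monoid under direct sum, and composition is an $E_\infty$-map $\Y(x,y)\to\Map(x,y)$, naturally in $x$ and $y$. Indeed, $\Y$ is the left Kan extension of the point along the symmetric monoidal functor $\xi\mapsto(V_\xi,V_\xi)$ into $\Mod_R^{\op}\times\Mod_R$, and every object of this category is canonically a commutative monoid. Let $\iota\colon\Y(x,y)\to K(x,y)$ be the group completion.

We claim that for $x=R^p$ the map
\[ \pi\colon K(x,y)\longrightarrow K(0,y)\times\Map(x,y),\qquad[\xi,a,b]\longmapsto([\xi,b],ba), \]
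is an equivalence. Let $P*p$ be obtained from $P$ by adding $p$ incomparable elements, each greater than all of $P$. The projection $BU_{P*p}\to BU_P$ has the section $\xi\mapsto\xi+p$. The loop space of its fiber over $\xi$ is $\Map(R^p,V_\xi)$, where a loop $a$ acts on $V_\xi\oplus R^p$ by $\left(\begin{smallmatrix}1&a\\0&1\end{smallmatrix}\right)$. This description is natural in $P$. Transport along these loops is a homotopy between two self-maps of $\Y(x,y)$, namely those taking $(\xi,a,b)$ to
\[ (\xi,a,b)+(p,1,0)\qquad\text{and}\qquad(\xi,0,b)+(p,1,ba). \]

Let $j\colon K(0,y)\to K(x,y)$ be given by taking $a=0$, and define a map of spaces in the direction opposite to $\pi$ by
\[ \sigma(\kappa,\beta)=j(\kappa)+[p,1,\beta]-[p,1,0]. \]
The homotopy above shows that $\sigma\pi\iota\simeq\iota$. By Theorem \ref{gc}, every homology class of $K(x,y)$ is a unit times a class in the image of $\iota_*$. As $\pi_*$ is a ring map, it is injective. It is also surjective, since
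\[ \pi\sigma(\kappa,\beta)=(\kappa+[p,\beta]-[p,0],\beta) \]
defines an equivalence. A homology equivalence of grouplike $E_\infty$-monoids is an equivalence, so the claim follows. Placing the new elements below $P$ instead, the same argument shows that $K(0,R^p)\to K$ is an equivalence.

We have shown that the natural map
\begin{equation}\label{K}
K(x,y)\longrightarrow K\times\Map(x,y)
\end{equation}
is an equivalence when $x$ and $y$ are finitely generated free modules. For $d\geq1$, the module $\Sigma^dR$ is the realization of a simplicial object in such modules, and $\Sigma^{-d}R$ is its dual. Geometric realization commutes with finite products, with group completion, and with $\Omega^\infty$ on connective spectra. Hence \eqref{K} is also an equivalence for $x\in\{0,\Sigma^{-d}R\}$ and $y\in\{0,\Sigma^dR\}$.

In these cases $\pi_0\Y(x,y)=\mathbb N$. We apply Theorem \ref{gc} and pass to fibers over the base point of $K$. This shows that the pairing
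\[ \colim_n\,\colim_{X_n}\,(\Omega^\infty\Sigma^dV^\vee\times\Omega^\infty\Sigma^dV)\longrightarrow\Omega^\infty\Sigma^{2d}R \]
is acyclic, and that the source becomes acyclic if one or both factors are omitted. Consequently
\[ \colim_n\,\colim_{X_n}\,(\Sigma^\infty\Omega^\infty\Sigma^dV^\vee\otimes\Sigma^\infty\Omega^\infty\Sigma^dV)\longrightarrow\Sigma^\infty\Omega^\infty\Sigma^{2d}R \]
is an equivalence. For a $d$-connective spectrum $Z$, the fiber of $\Sigma^\infty\Omega^\infty Z\to Z$ is $2d$-connective. After desuspending $2d$ times, we see that $\colim_nW_n\to R$ is an isomorphism on $\pi_i$ for $i<d-1$. Since $d$ is arbitrary, the result follows.
\end{proof}

To return to finite rank we filter by support, as in the theory of FI-modules \cite{cef}.

\begin{prop}\label{range}
For $n\geq3$, the cofiber of $W_n\to W_{n+1}$ has no homotopy in degrees less than $(n-2)/3$.
\end{prop}

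\begin{proof}
It suffices to prove this after applying $A\otimes_R-\otimes_RA$. Then $W_n$ becomes the colimit over $\X_n$ of the connective local system
\[ \Sigma^\infty_+\Omega K\otimes(A\otimes_RV^\vee)\otimes(V\otimes_RA). \]
Each homotopy group of this system has the form $M([n])$, where $M(I)=\bigoplus_{a,b\in I}M$ and $M$ is an $A$-bimodule with an involution. Here $M$ is independent of $n$, matrices act on rows and columns, and $\pi_1K$ acts by the involution. By the Postnikov filtration, it is enough to prove the asserted bound for the cofiber of
\begin{equation}\label{stab}
C_*(\X_n;M([n]))\longrightarrow C_*(\X_{n+1};M([n+1])).
\end{equation}

For $J\subseteq[n]$, extend orders on $J$ discretely to $[n]$, and set
\[ \mathcal C(J)=\colim_{P\in\Pos(J)}C_*(BU_P;M(J)). \]
These complexes form a $\Sigma_n$-equivariant cube. Let $E_s$ be the total cofiber of its restriction to the subsets of $[s]$. Filter $\mathcal C([n])$ by the colimits over $|J|\leq s$, and take homotopy orbits. The $s$th layer of the source of \eqref{stab} is then $(E_s)_{h(\Sigma_s\times\Sigma_{n-s})}$. Here $\Sigma_{n-s}$ acts only through the involution, and \eqref{stab} is induced on this layer by $\Sigma_{n-s}\to\Sigma_{n+1-s}$.

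We claim that $E_s$ has no homology in degrees less than $(s-2)/2$. Granting this, Theorem \ref{sym} shows that for $s\leq n$ the $s$th layer of the cofiber begins in degree at least
\[ \max\Big(0,\frac{s-2}2\Big)+\frac{n-s}3\geq\frac{n-2}3. \]
The remaining layer, for $s=n+1$, begins in degree at least $(n-1)/2$. So the claim implies the proposition.

For $J\subseteq[s]$, restriction $\Pos([s])\to\Pos(J)$ is a right adjoint and hence is cofinal. We may therefore fix $P\in\Pos([s])$ and prove the claim for the cube $J\mapsto C_*(BU_{P|J};M(J))$.

A linear extension of $P$ gives a filtration of $M(J)$, natural in $J$, with one layer for each pair $a,b\in[s]$. This layer is the trivial module $M$ if $a,b\in J$, and is zero otherwise. In the same way, filtering homotopy groups by matrix entries refines the Postnikov tower of $BU_{P|J}$, naturally in $J$. The refined tower has one step for each $i\geq0$ and each $a<b$ in $P$. The fiber at this step is $F=K(\pi_iR,i+1)$ if $a,b\in J$ and is a point otherwise, and the fundamental group of the base acts trivially on its homology.

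Let $B_J$ be a stage of this tower, let $N$ be an abelian group, and let $Z\subseteq[s]$. Consider the cube whose value is $C_*(B_J;N)$ if $Z\subseteq J$ and is zero otherwise. We show by induction on the stage, for all $N$ and $Z$, that its total cofiber begins in degree at least $(s-|Z|)/2$. At the initial stage $B_J$ is a point, and the total cofiber is zero unless $Z=[s]$. For the inductive step, use the Serre filtration. Its layer in fiber degree $0$ is the cube for $(N,Z)$ at the preceding stage. Its layer in fiber degree $q\geq1$ is the cube for $(H_q(F;N),Z\cup\{a,b\})$, shifted up by $q$. Both satisfy the required bound.

The tower converges, and the layers of $M(J)$ have $|Z|\leq2$. This proves the claim.
\end{proof}

By Propositions \ref{stable} and \ref{range}, the cofiber of $W_n\to R$ is $\lceil(n-2)/3\rceil$-connective. If $n\geq3k+9$, it is $(k+3)$-connective, so that the fiber is $(k+2)$-connective. This completes the proof of Proposition \ref{exists}, and with it that of Theorem \ref{main}.

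\section{A Characterization of the Ranks Which Determine a Postnikov Section}

We finish by showing that the rational bound cannot be improved.

Recall that, for a discrete $\Q$-algebra $A$, a bimodule $N$, and $j\geq1$, the square-zero extensions of $A$ by $\Sigma^jN$ are classified by the Hochschild cohomology group $HH^{j+2}(A;N)$. A map from a discrete $\Q$-algebra to $A$ lifts to the extension exactly when the class pulls back to zero; see \cite[\S7.4.1]{ha}.

Fix $n\geq3$, let $A=\Q[a_1,\dots,a_n]$, and make $\Q$ an $A$-bimodule by evaluation at the origin. Then $HH^*(A;\Q)$ is the exterior algebra on the derivations $\partial_i(f)=(\partial f/\partial a_i)(0)$. Let $R$ be the extension of $A$ by $\Sigma^{n-2}\Q$ with class $\partial_1\cdots\partial_n\neq0$, and let $S$ be the trivial extension. Both rings are $(n-2)$-truncated.

\begin{prop}\label{example}
The spaces $BGL_n(R)$ and $BGL_n(S)$ are equivalent, but $M_n(R)$ and $M_n(S)$ are not equivalent up to reversal.
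\end{prop}

\begin{proof}
The ring $M_n(R)$ is the extension of $M_n(A)$ classified by the product $\omega\in HH^n(M_n(A);M_n(\Q))$ of the entrywise derivations $\partial_i$. By Morita invariance, $\omega\neq0$. Thus the map $M_n(R)\to\pi_0M_n(R)$ has no section, while the corresponding maps for $M_n(S)$ and its opposite have sections. Since $M_n(A)$ has no central idempotents other than $0$ and $1$, the second assertion follows.

Let $G=GL_n(A)$. The pullback of $\omega$ to
\[ HH^n(\Q[G];M_n(\Q))=H^n(G;M_n(\Q)) \]
is the cup product $c_1\cdots c_n$ of the classes of the cocycles $c_i(g)=\partial_i(g)g(0)^{-1}$. These classes anticommute, because the $\partial_i$ do. We show that their product is zero.

For $j\geq1$, consider a class $\tr(c_{i_1}\cdots c_{i_j})\in H^j(G;\Q)$. The same formula defines a cocycle on the stable group $GL(A)$, and this cocycle vanishes identically on $GL(\Q)$. By Quillen's homotopy invariance of $K$-theory for regular rings \cite{quillen}, the inclusion $GL(\Q)\to GL(A)$ is a homology isomorphism. Hence all these trace classes are zero.

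The polarized Cayley--Hamilton identity for $n\times n$ matrices \cite{procesi} expresses
\[ \sum_{\sigma\in\Sigma_n}z_{\sigma(1)}\cdots z_{\sigma(n)} \]
as a linear combination of multilinear products of words and traces of words in $z_1,\dots,z_n$. Each product includes the trace of at least one nonempty word. This is an equality of $G$-equivariant maps $M_n(\Q)^{\otimes n}\to M_n(\Q)$, and we apply it to the class $c_1\otimes\dots\otimes c_n\in H^n(G;M_n(\Q)^{\otimes n})$. By graded commutativity of the cup product, the displayed sum gives
\[ \sum_\sigma\mathrm{sgn}(\sigma)\,c_{\sigma(1)}\cdots c_{\sigma(n)}=n!\,c_1\cdots c_n. \]
Every term on the other side has a trace class as a factor. So $c_1\cdots c_n=0$.

It follows that $\Q[G]\to M_n(A)$ lifts to $M_n(R)$, and hence that $BGL_n(R)\to BG$ has a section. So does $BGL_n(S)\to BG$. Both maps have fiber $K(M_n(\Q),n-1)$ with the same action of $G$, and a fibration of this kind with a section is determined by that action. The two total spaces are therefore equivalent.
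\end{proof}

Combining Theorem \ref{main} and Proposition \ref{example} gives the following answer to the isomorphism problem.

\begin{theorem}
Let $n\geq3$ and $k\geq0$, and consider the following assertion: if $BGL_n(R)\simeq BGL_n(S)$, then $\tau_{\leq k}M_n(R)$ and $\tau_{\leq k}M_n(S)$ are equivalent up to reversal.
\begin{enumerate}[\upshape(i)]
\item The assertion holds for all connective rational ring spectra if and only if $n\geq k+3$.
\item The assertion holds for all connective ring spectra if $n\geq3k+9$, and it fails for some of them if $n\leq k+2$.
\end{enumerate}
\end{theorem}

\end{document}
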